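\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Ab}{\bar{A}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{$2$-Calabi-Yau algebras are coherent\\ and satisfy a Krull intersection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
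\maketitle

\begin{abstract}
Let $A$ be a finitely generated $2$-Calabi-Yau algebra over a field, with no grading or filtration assumed. We prove that $A$ is coherent, and that it is noetherian if it is a semiprime Goldie ring.\\
Over an algebraically closed field of characteristic zero, the completion of $A$ at a semisimple representation is known to be Morita equivalent to a completed preprojective algebra. When the quiver is connected and not Dynkin, we show that the kernel of the completion map is a trace ideal of projective modules, and that its image is a prime $2$-Calabi-Yau algebra. This image is either finite over a surface with du Val singularities, or non-noetherian with trivial centre. We deduce a trichotomy for complex $2$-Calabi-Yau domains. We also construct a $2$-Calabi-Yau algebra of polynomial growth that is neither noetherian nor semiprime.
\end{abstract}

\section{Introduction}\label{intro}

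A homologically smooth algebra $A$ over a field $k$ is $2$-Calabi-Yau ($2$-CY) if $\mathrm{RHom}_{A^e}(A,A^e)\cong A[-2]$. It is twisted $2$-CY if this holds with an invertible bimodule in place of $A$ on the right. These algebras play the role of smooth affine surfaces in noncommutative geometry.

Near a finite-dimensional representation they are well understood. In their study of the Nori-Hilbert scheme, Bocklandt, Galluzzi and Vaccarino \cite{BGV} showed, building on \cite{Bo2,VdB2}, that a $2$-CY algebra is formally modelled on a preprojective algebra at each semisimple representation. This raises two questions. What does the Calabi-Yau condition say about the ring $A$ itself and its infinite-dimensional modules? And how much of $A$ is seen by one local model?

For graded algebras much is known about the first question. Zhang \cite{Zh} classified the connected graded ones. Piontkovski \cite{Pi} proved that these are graded coherent, which is the two-dimensional case of a conjecture of Bondal, and Minamoto \cite{Mi1} did the same for preprojective algebras. Reyes and Rogalski \cite[Theorem 6.6]{RR1} showed that a locally finite graded twisted $2$-CY algebra is noetherian exactly when it has finite GK-dimension. These arguments depend on the grading. Moreover, a graded coherent ring need not be coherent \cite{Mi2}.

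Our first result needs no grading. Recall that a ring is left coherent if its finitely generated left ideals are finitely presented. Equivalently, its finitely presented modules are closed under kernels, and so form an abelian category.

\begin{theorem}\label{main1}
Let $A$ be a finitely generated twisted $2$-CY algebra over any field.
\begin{enumerate}
\item $A$ is left and right coherent.
\item If $A$ is a semiprime left Goldie ring, then it is left noetherian, of Krull dimension at most $2$.
\end{enumerate}
\end{theorem}

In particular, such an algebra is noetherian if it is a domain of subexponential growth. The second result answers the second question. We call a connected quiver \emph{wild} if it is neither Dynkin nor extended Dynkin. Local quivers are recalled in section \ref{locq}.

\begin{theorem}\label{main2}
Let $k$ be algebraically closed of characteristic zero and let $A$ be a finitely generated $2$-CY algebra. Let $\rho$ be a finite-dimensional semisimple representation whose local quiver $Q$ is connected and not Dynkin. Put $I=\ker\rho$ and $J=\bigcap_n I^n$.
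\begin{enumerate}
\item $J$ is idempotent and projective on both sides. It is the sum of the images of all maps $K\to A$, where $K$ runs over the finitely generated projective modules with $\Hom_A(K,\rho)=0$.
\item $A/J$ is a prime $2$-CY algebra.
\item If $Q$ is wild, then $A/J$ has centre $k$, contains a free algebra on two generators, and is neither left nor right noetherian.
\item If $Q$ is extended Dynkin, then $A/J$ is a finite module over its centre, which is the coordinate ring of a surface with at most du Val singularities.
\end{enumerate}
\end{theorem}

For instance, suppose that every nonzero finitely generated projective module is a generator. Then $J=0$, so $A$ embeds in its local model and is residually finite-dimensional. A single simple representation with self-extensions then decides which of (3) and (4) describes $A$.

For domains we obtain a statement that does not presuppose any representation.

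\begin{theorem}\label{main3}
Let $A$ be a finitely generated $2$-CY domain over an uncountable algebraically closed field $k$ of characteristic zero. Exactly one of the following holds.
\begin{enumerate}
\item $A$ is a finite module over its centre, which is the coordinate ring of a surface with at most du Val singularities.
\item $A$ is noetherian with centre $k$, its nonzero ideals have finite codimension, and all its local quivers are disjoint unions of Dynkin quivers.
\item $A$ is not noetherian, has centre $k$, and contains a free algebra on two generators.
\end{enumerate}
\end{theorem}

The three cases are represented by $k[x,y]$, the Weyl algebra, and the group algebra of the fundamental group of a closed orientable surface of genus $g>1$.

Two further results concern primeness. Reyes and Rogalski \cite{RR3} proved that a graded twisted $2$-CY algebra on a connected quiver is prime when all outdegrees are at least $2$, and they expected this restriction to be unnecessary. Theorem \ref{graded} confirms this. Without a grading, both primeness and their noetherian criterion fail: the algebra of Example \ref{exotic} has polynomial growth and is neither semiprime nor noetherian.

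Here is an outline. Section \ref{notn} fixes notation, and section \ref{CYalg} collects consequences of Van den Bergh duality. Section \ref{coh} starts from an elementary lemma on tensors that almost commute with the generators of $A$. Duality turns it into a statement about $\Tor_1$ and infinite products, from which both parts of Theorem \ref{main1} follow. In section \ref{global} we prove an isoperimetric inequality for the local models and use it to establish Theorems \ref{main2} and \ref{main3}. We close with examples showing the role of the hypotheses.

\section{Notations}\label{notn}

The following conventions hold throughout.
\begin{itemize}
\item $k$ is a field, $\otimes=\otimes_k$, and $V^*$ is the linear dual of $V$. An ideal is \emph{cofinite} if it has finite codimension.
\item $A$ is a nonzero $k$-algebra generated by a finite set $X$, and $A^e=A\otimes A^{\mathrm{op}}$. Cofinite one-sided ideals are then finitely generated, so products of cofinite ideals are cofinite.
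\item Modules are left modules unless we say otherwise. Unadorned $\Hom$, $\Ext$ and $\Tor$ are taken over $A$, and $M^\vee=\Hom(M,A)$.
\item $\Gamma M$ is the sum of the finite-dimensional submodules of $M$. We say that $M$ has \emph{positive depth} if $\Gamma M=0$.
\item $\HH^i(A,B)$ is Hochschild cohomology with coefficients in a bimodule $B$, and $[x,b]=xb-bx$.
\item For a left module $M$ and a right module $N$, the space $M\otimes N$ is a bimodule by $a(m\otimes n)b=am\otimes nb$. The \emph{left support} of $t\in M\otimes N$ is the smallest subspace $W_t\subset M$ with $t\in W_t\otimes N$. The right support is defined in the same way.
\item For a quiver $Q$, the idempotent at a vertex $v$ is $e_v$, the double is $\overline Q$, and the preprojective algebra is $\Pi(Q)=k\overline Q/(\sum_{a\in Q_1}[a,a^*])$. One vertex with one loop counts as extended Dynkin.
\end{itemize}

\section{Calabi-Yau algebras}\label{CYalg}

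\begin{definition}[\cite{Gi,RR1}]
The algebra $A$ is \emph{twisted $2$-CY} if it has a finite resolution by finitely generated projective $A^e$-modules, $\Ext^i_{A^e}(A,A^e)=0$ for $i\ne2$, and $\omega=\Ext^2_{A^e}(A,A^e)$ is an invertible bimodule. It is \emph{$2$-CY} if $\omega\cong A$.
\end{definition}

Besides the examples already named, the $2$-CY algebras include the ordinary and deformed preprojective algebras of connected non-Dynkin quivers \cite{Bo1,CBK}, and the multiplicative preprojective algebras of connected quivers with an unoriented cycle \cite{KS}. Quantum planes and coordinate rings of smooth affine surfaces are twisted $2$-CY.

In this section and the next, $A$ is twisted $2$-CY. So is $A^{\mathrm{op}}$, and we use the mirror images of our statements freely.

Put $M'=\omega^{-1}\otimes_AM$. This defines an autoequivalence of the module category, and $M'$ is finite-dimensional if and only if $M$ is. Van den Bergh's duality theorem \cite{VdB1} says that $\HH^i(A,B)\cong \HH_{2-i}(A,\omega\otimes_AB)$, naturally in $B$. Together with \cite[IX.4]{CE}, it gives natural isomorphisms
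\begin{equation}\label{dual}
\Tor_{2-i}(N,M)\cong \HH^i(A,M'\otimes N),\qquad \Ext^i(L,M)\cong \HH^i(A,\Hom_k(L,M)).
\end{equation}
In particular $A$ has global dimension at most $2$. The next facts are familiar for graded algebras, see \cite[\S6]{RR1}.

\begin{proposition}\label{basic}
\leavevmode
\begin{enumerate}
\item Every element of $\Tor_2(N,M)$ comes from $\Tor_2(N_0,M_0)$ for some finite-dimensional submodules $N_0$ and $M_0$. Hence $\Tor_2(N,M)=0$ if $N$ or $M$ has positive depth.
\item A module has flat dimension at most $1$ if and only if it has positive depth. In particular $A$ has positive depth.
\item If $S$ is finite-dimensional, then $\Hom(S,A)=\Ext^1(S,A)=0$, and $\dim\Ext^2(S,A)$ is at least the length of $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{dual}, an element of $\Tor_2(N,M)$ is a tensor $t\in M'\otimes N$ with $at=ta$ for all $a\in A$. Its two supports are then submodules. This proves (1) and one direction of (2). If $S\subset M'$ is a nonzero finite-dimensional submodule, the identity of $S$ is an invariant element of $M'\otimes S^*$. So $\Tor_2(S^*,M)\neq0$, which is the other direction.

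Finally, $\Ext^i(S,A)\cong\HH^i(A,A\otimes S^*)\cong\Tor_{2-i}(S^*,\omega)$. Since $\omega$ is faithfully flat, (3) follows.
\end{proof}

We also need the well-known fact that the CY property passes to localizations.

\begin{lemma}\label{epi}
Let $A$ be $2$-CY and let $A\to B$ be an algebra map with $B\otimes_AB=B$ and $\Tor_i(B,B)=0$ for $i=1,2$. Then $B$ is $2$-CY.
\end{lemma}

\begin{proof}
Let $P_\bullet$ be a resolution of $A$ of length $2$ by finitely generated projective bimodules. The complex $B\otimes_AP_\bullet\otimes_AB$ computes $\Tor_\bullet(B,B)$, so it resolves $B$. Its $B^e$-dual is obtained in the same way from the $A^e$-dual of $P_\bullet$, and the latter is again a resolution of $A$, shifted by $2$.
\end{proof}

\section{Coherence}\label{coh}

Vanishing of $\Tor_2$ is also central in the coherence theorem of Jaikin-Zapirain and Linton \cite{JL} for one-relator group algebras. Their argument uses an embedding in a division ring, which is not available here. We work with infinite products instead.

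\subsection{Almost invariant tensors}

The following lemma holds for every finitely generated algebra. It was suggested by the behaviour of decreasing families of normal subgroups in compactly generated groups, studied by Caprace and Monod \cite{CM}.

\begin{lemma}\label{key}
Let $M$ be a left module and $N$ a right module of positive depth. For every finite-dimensional subspace $U\subset M$ there is a finite-dimensional subspace $U_1\subset M$ with the following property: if $t\in M\otimes N$ and $[x,t]\in U\otimes N$ for all $x\in X$, then $t\in U_1\otimes N$.
\end{lemma}

\begin{proof}
Let $T$ be the set of tensors satisfying the hypothesis. View $t\in T$ as a map $M^*\to N$ of finite rank. Its kernel is $W_t^\perp$. With $(\phi x)(m)=\phi(xm)$, the hypothesis reads
\begin{equation}\label{almost}
t(\phi x)=t(\phi)x\qquad\text{for }\phi\in U^\perp,\ x\in X.
\end{equation}
Put $W=\sum_{t\in T}W_t$. Choose $t_1,\dots,t_r\in T$ such that $W_0=\sum_iW_{t_i}$ contains the finite-dimensional space $W\cap U$. Set $U_1=W_0+U$, so that $W\cap U_1=W_0$.

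Let $\phi\in U_1^\perp$ and $x\in X$. By \eqref{almost} we have $t_i(\phi x)=t_i(\phi)x=0$ for all $i$. Thus $\phi x$ vanishes on $W\cap U_1$, and there is $\psi\in U_1^\perp$ that agrees with $\phi x$ on $W$. For every $t\in T$ we get
\[
t(\phi)x=t(\phi x)=t(\psi).
\]
So $t(U_1^\perp)$ is a finite-dimensional submodule of $N$. It is therefore zero, which means that $t\in U_1\otimes N$.
\end{proof}

\begin{definition}
A module $M$ is \emph{isoperimetric} if, for every finite-dimensional $U\subset M$, the finite-dimensional subspaces $W\subset M$ with $XW\subset W+U$ have bounded dimension.
\end{definition}

These subspaces are closed under sums, so there is then a largest one. Submodules of isoperimetric modules are isoperimetric.

\begin{proposition}\label{prod}
Let $M$ be a left module and $(N_i)$ any family of right modules. The natural map
\[
\Tor_1\Big(\prod_iN_i,\,M\Big)\longrightarrow\prod_i\Tor_1(N_i,M)
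\]
is injective if all $N_i$ have positive depth, or if $M'$ is isoperimetric.
\end{proposition}

\begin{proof}
There is an exact sequence of bimodules
\[
0\to M'\otimes\prod_iN_i\to\prod_i(M'\otimes N_i)\to C\to0.
\]
The first term consists of the families $(t_i)$ whose left supports lie in one finite-dimensional space. Hochschild cohomology commutes with products. So by \eqref{dual} the kernel of our map is a quotient of $\HH^0(A,C)$.

An element of $\HH^0(A,C)$ is represented by a family $(t_i)$ for which there is a finite-dimensional $U\subset M'$ with $[x,t_i]\in U\otimes N_i$ for all $i$ and all $x\in X$. We must show that $\sum_iW_{t_i}$ is finite-dimensional. In the first case, apply Lemma \ref{key} with $N=\bigoplus_iN_i$. In the second case, $xt_i=t_ix+[x,t_i]$ gives $XW_{t_i}\subset W_{t_i}+U$, and the definition applies.
\end{proof}

\subsection{Finitely presented modules}

\begin{proposition}\label{fp}
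The algebra $A$ is coherent on both sides. Moreover:
\begin{enumerate}
\item The kernel of a map between finitely generated projective modules is finitely generated and projective.
\item If $M$ is finitely presented, then $\Ext^2(M,A)$ and $\Gamma M$ are finite-dimensional, and $M/\Gamma M$ has projective dimension at most $1$.
\item Let $L$ be a finitely generated submodule of a finitely generated projective module $F$. Define $L^{\rm sat}\subset F$ by $L^{\rm sat}/L=\Gamma(F/L)$. Then $L^{\rm sat}$ is projective and $L$ has finite codimension in it.
\end{enumerate}
\end{proposition}

\begin{proof}
Take all $N_i=A$ in Proposition \ref{prod}. It follows that every product of copies of $A$ is a flat right module. By Chase's theorem \cite{Ch}, this is equivalent to left coherence. Right coherence is symmetric. Statement (1) follows, as the global dimension is at most $2$.

For (2), take a resolution $0\to P_2\to P_1\to P_0\to M\to0$ by finitely generated projectives. The right module $D=\Ext^2(M,A)$ is the cokernel of $P_1^\vee\to P_2^\vee$, so $\Tor_2(N,M)\cong\Hom(D,N)$ naturally in $N$. By Proposition \ref{basic}(1), the identity of $D$ factors through a finite-dimensional submodule. Hence $D$ is finite-dimensional.

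For $S\subset M$ the map $D\to\Ext^2(S,A)$ is onto. So finite-dimensional submodules of $M$ have length at most $\dim D$, and $\Gamma M$ is finite-dimensional. Then $M/\Gamma M$ is finitely presented of positive depth. Its first syzygy is finitely presented and flat, hence projective. Statement (3) is (2) for $F/L$.
\end{proof}

Statement (3) is the analogue of the fact that a torsion-free sheaf on a smooth surface has finite colength in a vector bundle.

\begin{remark}
Suppose that all finitely generated projective $A$-modules are free of unique rank. Dicks and Sontag \cite{DS} proved that a two-sided coherent ring of weak dimension at most $2$ with this property is a Sylvester domain. So in this case $A$ embeds in a division ring.
\end{remark}

\subsection{Bound modules}

Following Cohn, call a module $Y$ \emph{bound} if $Y^\vee=0$. Quotients of bound modules are bound. For a finitely presented bound module $Y$, put $Y^\dagger=\Ext^1(Y,A)$.

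Suppose first that $Y$ has positive depth. A resolution $0\to P_1\to P_0\to Y\to0$ by finitely generated projectives dualizes to a resolution $0\to P_0^\vee\to P_1^\vee\to Y^\dagger\to0$. So $Y^\dagger$ is finitely presented, bound and of positive depth, $Y^{\dagger\dagger}\cong Y$, and
\begin{equation}\label{torhom}
\Tor_1(Y^\dagger,-)\cong\Hom(Y,-).
\end{equation}
In general $Y^\dagger=(Y/\Gamma Y)^\dagger$ by Proposition \ref{basic}(3). Thus $Y^\dagger$ is still finitely presented, bound and of positive depth, and it vanishes only if $Y$ is finite-dimensional.

The first part of the next result is due to Cohn for free ideal rings and to Bergman for hereditary rings, see \cite[Chapter 5]{Co}.

\begin{proposition}\label{chain}
Let $M$ be a finitely presented module.
\begin{enumerate}
\item Every ascending chain of finitely generated bound submodules of $M$ is stationary.
\item Let $M=M_0\supset M_1\supset\cdots$ be a chain of finitely generated bound modules. Then $M_n/M_{n+1}$ is finite-dimensional for large $n$.
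\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $\Gamma M$ is finite-dimensional, we may assume that $M$ has positive depth. Let $L$ be the union of the chain $(L_n)$. Each $L_n$ is finitely presented, by coherence. Put $N=\prod_nL_n^\dagger$. As $M$ has a resolution by finitely generated projectives, \eqref{torhom} gives
\[
\Tor_1(N,M)=\prod_n\Tor_1(L_n^\dagger,M)=\prod_n\Hom(L_n,M).
\]
Let $\xi$ be the element given by the inclusions. Its image in each $\Hom(L_n,M/L)$ is zero. By Proposition \ref{prod}, its image in $\Tor_1(N,M/L)$ is zero. Since $\Tor$ commutes with direct limits, $\xi$ already dies in $\Tor_1(N,M/L_m)$ for some $m$. Projecting to the $n$-th factor shows that $L_n\to M/L_m$ is zero for every $n$. Hence $L=L_m$.

(2) Put $Y_n=M_n/M_{n+1}$. Since $M_n$ is bound, $(M/M_n)^\dagger$ embeds in $M^\dagger$. These submodules form an ascending chain, which is stationary by (1). The exact sequence
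\[
0\to(M/M_n)^\dagger\to(M/M_{n+1})^\dagger\to Y_n^\dagger\to\Ext^2(M/M_n,A)
\]
then shows that $Y_n^\dagger$ is finite-dimensional for large $n$. It has positive depth, so it is zero, and $Y_n$ is finite-dimensional.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Part (1) is contained in Proposition \ref{fp}. For (2), recall that a semiprime left Goldie ring is left nonsingular and has finite uniform dimension. In particular, singular modules are bound.

Let $K_1\subset K_2\subset\cdots$ be finitely generated left ideals. After dropping finitely many terms, they all have the same uniform dimension. Then $K_1$ is essential in $K_n$, so $K_n/K_1$ is singular. Proposition \ref{chain}(1), applied to $A/K_1$, shows that the chain is stationary. So $A$ is left noetherian.

If $L$ is an essential left ideal, all submodules of $A/L$ are bound. Hence $\mathrm{Kdim}(A/L)\le1$ by Proposition \ref{chain}(2). The inequality $\mathrm{Kdim}\,A\le1+\sup_L\mathrm{Kdim}(A/L)$ of \cite[Chapter 6]{MR} completes the proof. \qed

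\subsection{Graded algebras}

\begin{theorem}\label{graded}
Let $Q$ be a connected quiver and let $A=kQ/\mathfrak r$ be a graded twisted $2$-CY algebra, where arrows have degree $1$ and $\mathfrak r\subset kQ_{\ge2}$. Then $\dim e_vA_ne_w$ is unbounded in $n$ for all vertices $v,w$, and $A$ is prime.
\end{theorem}

\begin{proof}
Let $H_n$ be the matrix $(\dim e_vA_ne_w)$ and let $C=H_1$. By \cite[Theorems 1.1 and 1.2]{RR2},
\[
\sum_nH_nt^n=(1-Ct+Pt^2)^{-1},
\]
where $P$ is a permutation matrix commuting with $C$, we have $C=PC^T$, and $C$ has spectral radius $\lambda\ge2$. Thus $C$ is normal. A normal block triangular matrix is block diagonal, so $C$ is irreducible.

Define $u_n(s)$ by $\sum u_n(s)t^n=(1-st+t^2)^{-1}$. Then $u_n(\lambda)\ge n+1$, and $u_n(s)/u_n(\lambda)\to0$ for $0\le s<\lambda$. Diagonalize $C$ and $P$ simultaneously. Since $C=PC^T$, their eigenvalues on a common eigenvector have the form $\zeta s$ and $\zeta^2$, with $|\zeta|=1$ and $0\le s\le\lambda$. On that vector $H_n$ acts by $\zeta^nu_n(s)$. It follows that
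\[
H_n/u_n(\lambda)-(C/\lambda)^n\longrightarrow0 .
\]
By the Perron-Frobenius theorem, the averages of the matrices $(C/\lambda)^n$ converge to a matrix with positive entries. So every entry of $H_n$ is unbounded.

If $A$ is not prime, there are nonzero homogeneous $a,b$ with $aAb=0$. Put $R=(aA)^{\rm sat}$ and $L=(Ab)^{\rm sat}$. These one-sided ideals are graded, because in a finitely generated graded module $\Gamma$ consists of the elements killed by some $A_{\ge n}$. They are projective, so they are nonzero direct sums of modules $e_vA$ and $Ae_w$ respectively. Hence $R\otimes_AL$ is infinite-dimensional.

On the other hand, multiplication $R\otimes_AL\to A$ is injective, because $L$ is flat. So the map $aA\otimes_AAb\to R\otimes_AL$ is zero. Its cokernel is finite-dimensional, since $(R/aA)\otimes_AL$ and $aA\otimes_A(L/Ab)$ are. This is a contradiction.
\end{proof}

\section{From the local structure to the algebra}\label{global}

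From now on $k$ is algebraically closed of characteristic zero and $A$ is $2$-CY, so that $M'=M$.

\subsection{Local quivers}\label{locq}

Let $\rho$ be a finite-dimensional semisimple representation, and let $S_v$ be its distinct simple summands. Put
\[
I=\ker\rho,\qquad \Ah=\varprojlim A/I^n,\qquad \cG=\bigoplus_nI^n/I^{n+1}.
\]

\begin{theorem}[Bocklandt, Galluzzi, Vaccarino]\label{local}
There is a quiver $Q$ whose double has $\dim\Ext^1(S_v,S_w)$ arrows from $v$ to $w$, and $\Ah$ is Morita equivalent to the completion of $\Pi(Q)$ by path length.
\end{theorem}

This is \cite[Theorem 6.6]{BGV}, which rests on \cite{VdB2}; see also \cite[\S5]{KS}. It is stated there for the degree zero homology of the Koszul dual of the $\Ext$-algebra of $\bigoplus_vS_v$. That algebra is the basic algebra of $\Ah$, see \cite{Ke,Se}.

We call $Q$ the \emph{local quiver} of $\rho$ and write $\Pi=\Pi(Q)$. Passing to the radical filtration, we get an idempotent $\epsilon\in\cG_0$ with $\cG_0\epsilon\cG_0=\cG_0$ and $\epsilon\cG\epsilon=\Pi$. We use three standard facts about a connected quiver $Q$.
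\begin{itemize}
\item If $Q$ is Dynkin, then $\Pi$ is finite-dimensional.
\item If $Q$ is extended Dynkin, then the completion of $\Pi$ is Morita equivalent to $k[\![x,y]\!]\rtimes G$ for a finite group $G\subset\mathrm{SL}_2(k)$ \cite{CBH}. So it satisfies a polynomial identity and has centre $k[\![x,y]\!]^G$.
\item If $Q$ is wild, then $\Pi$ has centre $k$ \cite[\S8.2]{CBEG}.
\end{itemize}

\subsection{An isoperimetric inequality}

Assume that $Q$ is connected and not Dynkin. The adjacency matrix of $\overline Q$ has a positive eigenvector $(\mu_v)$, which we scale so that $\min_v\mu_v=1$. Its eigenvalue $\lambda$ is at least $2$, and $\lambda>2$ if $Q$ is wild. For a finite-dimensional $\Pi_0$-module $V$, put $|V|=\sum_v\mu_v\dim e_vV$. Then $|\Pi_1\otimes_{\Pi_0}V|=\lambda|V|$.

Let $F$ be a finitely generated graded projective $\Pi$-module. Tensoring the standard resolution \cite{Bo1} of the right module $\Pi_0$ with $F$ gives exact sequences
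\begin{equation}\label{koszul}
0\to F_{n-1}\xrightarrow{\ \iota\ }\Pi_1\otimes_{\Pi_0}F_n\to F_{n+1},\qquad
\iota(f)=\sum_{a\in Q_1}(a\otimes a^*f-a^*\otimes af).
\end{equation}

\begin{lemma}\label{isograded}
Let $V\subset F$ be a finite-dimensional graded $\Pi_0$-submodule and put $r=|V+\Pi_1V|-|V|$. Then $|V|\le r^2$.
\end{lemma}

\begin{proof}
We first show by induction on $n$ that
\begin{equation}\label{grow}
|\Pi_1Y|\ge|Y|+1\quad\text{for every nonzero $\Pi_0$-submodule } Y\subset F_n.
\end{equation}
Put $Y^-=\{f\in F_{n-1}:\Pi_1f\subset Y\}$. This is the preimage of $\Pi_1\otimes_{\Pi_0}Y$ under $\iota$, so \eqref{koszul} gives $|\Pi_1Y|=\lambda|Y|-|Y^-|$. If $Y^-\ne0$, then $|Y^-|\le|\Pi_1Y^-|-1\le|Y|-1$ by induction. The bound $|Y^-|\le|Y|-1$ also holds if $Y^-=0$. As $\lambda\geq2$, this proves \eqref{grow}.

Write $r=\sum_nr_n$, where $r_n=|V_{n+1}+\Pi_1V_n|-|V_{n+1}|\ge0$. Let $\delta_n$ be $1$ if $V_n\ne0$, and $0$ otherwise. By \eqref{grow},
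\[
|V_n|+\delta_n\le|V_{n+1}|+r_n.
\]
Summing over all $n\in\mathbb Z$ shows that at most $r$ of the $V_n$ are nonzero. Summing over $n\ge m$ shows that $|V_m|\le r$.
\end{proof}

\begin{lemma}\label{iso}
As a left or right $A$-module, $\Ah$ is isoperimetric and has positive depth.
\end{lemma}

\begin{proof}
Let $V\subset\cG$ be a finite-dimensional graded left $\cG_0$-submodule. Then $\epsilon\cG_1V=\Pi_1\epsilon V$. For $\cG_0$-modules $Y$, the numbers $\dim Y$ and $|\epsilon Y|$ agree up to bounded factors. So Lemma \ref{isograded}, with $F=\epsilon\cG$, gives a constant $c$ independent of $V$ such that
\begin{equation}\label{quad}
\dim V\le c\,\big(\dim(V+\cG_1V)-\dim V\big)^2.
\end{equation}

Choose $m$ so that the span $A_{\le m}$ of the words of length at most $m$ in $X$ maps onto $A/I^2$. Let $U,W\subset\Ah$ be finite-dimensional with $XW\subset W+U$. Then $A_{\le m}W\subset W+U_1$, where $U_1=A_{\le m}U$.

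Let $\gr W\subset\cG$ be the span of the initial forms of the elements of $W$. It has the same dimension as $W$, since the filtration of $\Ah$ is separated. The initial forms of elements of $A_{\le m}$ include $\cG_0$ and $\cG_1$. So $V=\cG_0\gr W$ satisfies
\[
\gr W\subset V\subset V+\cG_1V\subset\gr(W+U_1).
\]
By \eqref{quad}, $\dim W\le c\,(\dim U_1)^2$. Thus $\Ah$ is isoperimetric, and the case $U=0$ gives positive depth.
\end{proof}

The completion need not be flat over $A$. The following vanishing takes the place of flatness.

\begin{proposition}\label{torhat}
$\Tor_1(\Ah,\Ah)=0$.
\end{proposition}

\begin{proof}
Consider the bimodules $E_n=(A/I^n)^*$ and $E=\bigcup_nE_n\subset A^*$. Then $E^*=\Ah$, and $E$ consists of the elements of the injective left module $A^*$ that are killed by a power of $I$. Since each $I^n$ is a finitely generated left ideal, no nonzero element of $A^*/E$ is killed by a power of $I$. Hence $\Ext^1(A/I^n,E)=0$. By \eqref{dual},
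\[
\Tor_1(E_n,E)\cong\HH^1(A,E\otimes E_n)\cong\Ext^1(A/I^n,E)=0.
\]
So $\Tor_1(E,E)=0$, and therefore
\begin{equation}\label{inner}
\HH^1(A,\Hom_k(E,\Ah))\cong\Ext^1(E,E^*)\cong\Tor_1(E,E)^*=0.
\end{equation}

The maps of finite rank in $\Hom_k(E,\Ah)$ form the bimodule $\Ah\otimes E^*=\Ah\otimes\Ah$. Let $\delta:A\to\Ah\otimes\Ah$ be a derivation. By \eqref{inner} there is a linear map $t:E\to\Ah$ with $\delta=[-,t]$. Choose a finite-dimensional $U\subset\Ah$ containing the images of the maps $\delta(x)$, $x\in X$. From $xt(\phi)=t(x\phi)+\delta(x)(\phi)$ we get
\[
X\,t(E_n)\subset t(E_n)+U.
\]
By Lemma \ref{iso} the spaces $t(E_n)$ have bounded dimension, so $t$ has finite rank. Thus $\delta$ is inner and $\HH^1(A,\Ah\otimes\Ah)=0$. By \eqref{dual} this is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Put $\Ab=A/J\subset\Ah$. By Lemma \ref{iso}, it is isoperimetric and of positive depth on both sides. Its $I$-adic filtration is separated, with associated graded ring $\cG$.

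\medskip\noindent
\emph{Part (2).} Proposition \ref{basic}(1) gives $\Tor_2(\Ah/\Ab,\Ab)=0$ and $\Tor_2(\Ah,\Ah/\Ab)=0$. So there are injections
\[
J/J^2=\Tor_1(\Ab,\Ab)\hookrightarrow\Tor_1(\Ah,\Ab)\hookrightarrow\Tor_1(\Ah,\Ah)=0.
\]
Thus $J=J^2$. Also $\Tor_2(\Ab,\Ab)=0$, so $\Ab$ is $2$-CY by Lemma \ref{epi}. By Theorem \ref{graded}, $\Pi$ is prime. Hence so is the Morita equivalent ring $\cG$, and hence so is $\Ab$.

\medskip\noindent
\emph{Part (1).} The left module $J$ is flat by Proposition \ref{basic}(2), and it is countably generated. By a theorem of Raynaud and Gruson \cite[Part II, \S2]{RG}, such a module is projective provided that
\[
N\otimes_AJ\longrightarrow\prod_i(N_i\otimes_AJ),\qquad N=\prod_iN_i,
\]
is injective for every family $(N_i)$. An element of the kernel maps to zero in $N\otimes_AA=N$. So it lies in $\Tor_1(N,\Ab)$, and it maps to zero in each $\Tor_1(N_i,\Ab)$. Since $\Ab$ is isoperimetric, it is zero by Proposition \ref{prod}. Hence $J$ is projective on the left, and by symmetry on the right.

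Let $a\in J$. By projectivity there are a finitely generated free module $F$ and maps $\alpha:J\to F$ and $\beta:F\to J$ with $\beta\alpha(a)=a$. Let $K$ be the kernel of the endomorphism $g=1-\alpha\beta$ of $F$. It is finitely generated and projective by Proposition \ref{fp}(1). It contains $\alpha(a)$, so $a\in\beta(K)$.

As $J=J^2$, we have $\alpha(J)\subset JF$. So $g$ induces the identity on $\Ab\otimes_AF$, and the map $\Ab\otimes_AK\to\Ab\otimes_AF$ is zero. But the kernel of this map is $\Tor_2(\Ab,\coker g)=0$. Therefore $K=JK$ and $\Hom(K,\rho)=0$.

Conversely, $\Hom(K,\rho)=0$ implies $K=IK=I^nK$ for all $n$. So every map $K\to A$ has image in $J$.

\medskip\noindent
\emph{Part (3).} The ring $\cG$ has centre $k$. Subtract a scalar from a central element of $\Ab$ so that it vanishes modulo $I$. If the result were nonzero, its initial form would be central of positive degree. So $\Ab$ has centre $k$. The same argument applies to $\Ah$.

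Write $\lambda=q+q^{-1}$ with $q>1$. By \eqref{koszul}, $|\Pi_{n+1}|=\lambda|\Pi_n|-|\Pi_{n-1}|$ for $n\geq0$. So there is $c>0$ with
\[
\dim I^n/I^{n+1}\ge c^{-1}q^n,\qquad\dim A/I^{n+1}\le cq^n\qquad(n\geq 0).
\]
We now argue as Stephenson and Zhang do for graded rings \cite{SZ}. Fix $m$ with $c^2\sum_{i\ge1}q^{-im}<1$, and suppose that $z_i\in I^{im}$ have been chosen for $1\le i<j$. The image of $\sum_{i<j}Az_i$ in $A/I^{jm+1}$ has dimension at most
\[
\sum_{1\le i<j}cq^{(j-i)m}<c^{-1}q^{jm}.
\]
So some $z_j\in I^{jm}$ lies outside $\sum_{i<j}Az_i+I^{jm+1}$. This produces a strictly ascending chain of left ideals in $\Ab$. The same works on the right.

For the free subalgebra we use a variant of the linear methods of Baer \cite{Ba}. Let $\Pi e_v(-n)$ be the projective module with generator in degree $n$, and set $r_\pm(\Pi e_v(-n))=\mu_vq^{\pm n}$. By means of projective resolutions, $r_+$ and $r_-$ extend to additive functions on finitely presented graded modules. They vanish on finite-dimensional ones, because $1-\lambda q^{\pm1}+q^{\pm2}=0$.

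Choose $e=e_v$ with $\mu_v=1$. By Theorem \ref{graded} there are linearly independent $a,b\in e\Pi_ne$ for some $n>0$. Let $K$ be the kernel and $L$ the image of
\[
\Pi e(-n)^2\to\Pi e,\qquad(u,u')\mapsto ua+u'b.
\]
By Proposition \ref{fp} we can write $K\oplus L^{\rm sat}=\bigoplus_i\Pi e_{v_i}(-n_i)$, and then $\sum_i\mu_{v_i}q^{\pm n_i}=2q^{\pm n}$. The Cauchy-Schwarz inequality gives $\sum_i\mu_{v_i}\le2$, with equality only if all $n_i$ equal $n$. If $K\ne0$, there are at least two summands, so equality holds and $K_n\neq0$. This contradicts the independence of $a$ and $b$.

So $K=0$. By induction, the words of any fixed length in $a$ and $b$ are linearly independent. Lift $a,b\in\cG_n$ to elements of $I^n$. Looking at initial forms, we see that their images generate a free subalgebra of $\Ab$.

\medskip\noindent
\emph{Part (4).} Now $\Ah$ is a PI ring, so $\Ab$ is a finitely generated prime PI algebra. It is therefore Goldie, and its simple modules are finite-dimensional \cite[Chapter 13]{MR}. By Theorem \ref{main1} it is noetherian, and by Proposition \ref{basic} its simple modules all have projective dimension $2$.

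Stafford and Zhang \cite{StZ} proved that a noetherian PI ring of finite global dimension, whose simple modules all have the same projective dimension, is integral over its centre. A finitely generated PI algebra that is integral over its centre is a finite module over it, and the centre is then finitely generated \cite[Chapter 13]{MR}. So $\Ab$ is finite over its centre $Z$, a finitely generated domain. We have $Z\ne k$, since $\Ab$ is infinite-dimensional.

Let $\mathfrak m\subset Z$ be a maximal ideal and let $\sigma$ be the sum of the simple $\Ab/\mathfrak m\Ab$-modules. The completion of $\Ab$ at $\sigma$ is $\Ab\otimes_Z\widehat Z_{\mathfrak m}$. Its centre is the infinite-dimensional local ring $\widehat Z_{\mathfrak m}$. Apply Theorem \ref{local} to $\Ab$. The local quiver of $\sigma$ must be connected, and it can be neither Dynkin nor wild. Hence $\widehat Z_{\mathfrak m}\cong k[\![x,y]\!]^G$ for a finite group $G\subset\mathrm{SL}_2(k)$. \qed

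\begin{remark}
By part (1), a finite-dimensional module $M$ is killed by $J$ exactly when $\Hom(K,M)=0$ for certain finitely generated projectives $K$. This condition is open and closed in families. So the representation schemes and Nori-Hilbert schemes of $\Ab$ are unions of connected components of those of $A$. For simple $\rho$, the quiver $Q$ has one vertex and $\frac12\dim\Ext^1(\rho,\rho)$ loops. Part (4) therefore describes the algebras behind the two-dimensional moduli spaces that are excluded in \cite[Theorem 1.3]{BGV}.
\end{remark}

\subsection{Proof of Theorem \ref{main3}}

The three cases are mutually exclusive. We will use two observations. First, as $A$ is a domain, a module killed by a nonzero ideal is bound. Second, as $k$ is uncountable and algebraically closed, a division algebra of countable dimension over $k$ equals $k$.

\medskip\noindent
\emph{The non-noetherian case.} If $A$ is not noetherian, then by Theorem \ref{main1} it fails the Ore condition on one side. Say $Aa\cap Ab=0$ with $a,b\neq0$. Then $a$ and $b$ generate a free algebra, by Jategaonkar's lemma \cite{Ja}.

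\medskip\noindent
\emph{The noetherian case.} Suppose first that some connected local quiver is not Dynkin. By Theorem \ref{main2}(3) it is extended Dynkin. Choose a nonzero central non-unit $z$ of $\Ab=A/J$. The modules $z^n\Ab/z^{n+1}\Ab\cong\Ab/z\Ab$ are nonzero and have projective dimension at most $1$ over $\Ab$. So they are infinite-dimensional. If $J\ne0$, this contradicts Proposition \ref{chain}(2). Hence $J=0$ and we are in case (1).

Suppose instead that all local quivers are disjoint unions of Dynkin quivers. Then every completion $\Ah$ is finite-dimensional. Assume that some nonzero ideal is not cofinite, and let $\mathfrak p$ be maximal among such ideals. It is prime, because products of cofinite ideals are cofinite. Put $B=A/\mathfrak p$.

Let $c\in B$ be a regular element. The modules $Bc^n/Bc^{n+1}$ are all isomorphic to $B/Bc$, so they are finite-dimensional by Proposition \ref{chain}(2). Then $B/Bc^n$ is a cyclic module, of dimension $n\dim B/Bc$, over the completion of $A$ at the semisimplification of $B/Bc$. This forces $B=Bc$, so $c$ is a unit. By Goldie's theorem $B$ is simple artinian. It has countable dimension, so it is a matrix algebra over $k$, which is a contradiction. Thus all nonzero ideals are cofinite.

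\medskip\noindent
\emph{The centre.} It remains to show that we are in case (1) whenever the centre is not $k$. The centre is then not a field, so it contains a nonzero non-unit $z$. The module $A/zA$ is infinite-dimensional by Proposition \ref{basic}(2), and all its submodules are bound. By Proposition \ref{chain} it has finite length $\ell>0$ in the category of finitely presented modules modulo the finite-dimensional ones.

If $A$ is not left Ore, it has a left ideal $L\cong A^2$. Let $\widetilde L/L$ be the submodule of $A/L$ consisting of the elements killed by a power of $z$. It is finitely generated by Proposition \ref{chain}(1), so $z^r\widetilde L\subset L$ for some $r$. For $n>r$ we obtain
\[
L\cap z^nA\subset z^n\widetilde L\subset z^{n-r}L.
\]
So $L/z^{n-r}L$ is a subquotient of $A/z^nA$, and $2(n-r)\ell\le n\ell$. This fails for large $n$.

Hence $A$ is left Ore, and likewise right Ore. It is noetherian by Theorem \ref{main1}. Since $zA$ is not cofinite, the noetherian case above puts us in case (1). \qed

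\subsection{Examples}

Our first example shows that $J$ can be nonzero, and that the twist and the dimension matter.

\begin{example}
Let $A$ be the preprojective algebra of a connected quiver that has a proper full connected non-Dynkin subquiver $Q$. Let $\rho$ be the sum of the vertex simples of $Q$. Then $J$ is generated by the remaining vertices and $A/J=\Pi(Q)$.

For the quantum plane $xy=qyx$ with $q\neq1$ and $I=(x-1,y)$, we have $\bigcap I^n=(y)$. This ideal is not idempotent, so idempotence of $J$ can fail in the twisted case.

If $\pi$ is a surface group of genus $g>1$, then $k[\pi\times\pi]$ is $4$-CY. It is not coherent. Indeed, $\pi\times\pi$ contains a product of two nonabelian free groups, and hence a finitely generated subgroup that is not of type $\mathrm{FP}_2$ over $k$.
\end{example}

The second example is modelled on Bavula's Jacobian algebra \cite{Bav}, which arises from the Weyl algebra in a similar way.

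\begin{example}\label{exotic}
\emph{There is a finitely presented $2$-CY algebra of polynomial growth that is neither semiprime nor noetherian.}

Let $R$ be generated by $x,y,h$ with relations
\[
hx=x(h+1),\quad yh=(h+1)y,\quad yx=h(h-1),\quad xy=(h-1)(h-2).
\]
This is a classical generalized Weyl algebra whose defining polynomial has simple roots, so it is $2$-CY by \cite[Theorem 1.1]{Li}. Let $A$ be obtained from $R$ by freely adjoining a two-sided inverse of $h$.

\emph{Growth.} Suppose that $h+n$ is invertible in $A$, where $n\ge0$. Multiplying $y(h+n)^{-1}x$ by $h+n+1$ on either side gives $h(h-1)$, which is coprime to $h+n+1$. So $h+n+1$ is invertible too. The relations now rewrite a word of length $n$ in $x,y,h^{\pm1}$ as $x^if(h)y^j$. Here $i,j\le n$, and $f\cdot\prod_{m=0}^n(h+m)^n$ is a polynomial of degree $O(n^2)$. Hence $A$ has growth $O(n^4)$.

\emph{A nilpotent ideal.} Put $e=xh^{-1}y-(h-2)$. Then $e(h-1)=(h-1)e=0$. Since $hye=y(h-1)e$ and $exh=e(h-1)x$, we get $ye=ex=0$. So $eA$ is spanned by the elements $ey^j$. Also $yxe=h(h-1)e=0$. It follows that $eAxe=0$, and so $(xe)A(xe)=0$.

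To see that $xe\neq0$, define a module $V=\bigoplus_{n\ge1}V_n$ with $V_1=k[\tau]/(\tau)$ and $V_n=k[\tau]/(\tau^2)$ for $n\ge2$. Let $h$ act on $V_n$ by $n+\tau$. Let $x:V_n\to V_{n+1}$ be multiplication by $(n+\tau)(n-1+\tau)$. Let $y:V_{n+1}\to V_n$ be the natural surjection, and let $yV_1=0$. The relations hold and $h$ acts invertibly, so $V$ is an $A$-module.

The element $e$ acts as the projection onto $V_1$. So $xey^j$ is nonzero on $V_{j+1}$ and zero on the other $V_n$. Hence the elements $xey^j$, $j\geq0$, are linearly independent. In particular $A$ is not semiprime. The nonzero left ideals $Aey^j$ have a direct sum, since $h$ acts on the right of $Aey^j$ by the scalar $j+1$. So $A$ is not noetherian.

\emph{The Calabi-Yau property.} As $R\to A$ is a universal localization, we have $A\otimes_RA=A$ and $\Tor_1^R(A,A)=0$ \cite[Chapter 4]{Sc}. By Lemma \ref{epi} and Proposition \ref{basic}(1), it suffices to show that $A$ has positive depth as a left $R$-module.

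A nonzero finite-dimensional $R$-submodule contains $b\ne0$ with $yb=0$ and $hb=\nu b$ for a scalar $\nu$. From $xyb=0$ we get $\nu\in\{1,2\}$. If $j$ is maximal with $x^jb\neq0$, then $yx^{j+1}b=0$ gives $\nu+j\in\{0,1\}$. So $\nu=1$ and $xb=0$. Then $b=eb$ is a linear combination of the $ey^j$, and $xb=0$ contradicts the independence of the $xey^j$.
\end{example}

\end{document}
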